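# Resonant delays on scale-free neuronal networks: a sharp size-independent stability bound and the limits of the half-period rule

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Wang, Chen and Perc suggest that delay-coupled neurons on scale-free networks synchronize at integer multiples of their period if the coupling is attractive, and at odd multiples of half the period if it is repulsive, regardless of network size. This paper settles the status of these rules for limit-cycle neurons. For attractive coupling of strength $D$, synchrony is proved to be stable at every integer multiple, on every network grown with at most $m$ links per neuron, whenever $Dm<g_*$. The constant $g_*$ is the parameter of the widest parabola that fits into the stability region of the undelayed master stability function. It does not depend on the delay, the network size or the degrees of the hubs, and it cannot be increased. The slope of each synchronization minimum is obtained exactly. For weak repulsive coupling, stable nearly synchronous orbits occur at zeros of a phase interaction function, which need not lie at half the period. At fixed repulsive coupling they are destroyed on large Barabási–Albert networks.

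## Introduction

Signals between neurons arrive with a delay, and its length can decide whether a population fires together. On scale-free networks, synchrony has been seen to disappear and return repeatedly as the delay grows [1, 2]. Wang, Chen and Perc [1] located the returns numerically at $T,2T,\dots$ for attractive coupling and at $T/2,3T/2,\dots$ for repulsive coupling, where $T$ is the period of one neuron. They found the same behavior for Rulkov, Hodgkin–Huxley and Morris–Lecar neurons and for several network sizes.

The theory of delayed synchronization is well developed when all neurons receive the same total input. There is then a simple criterion for phase oscillators [3, 4], and the master stability function [5] extends to delayed coupling [6, 7]. Unequal degrees are harder to treat, because the degree matrix acts instantly, the adjacency matrix acts with a delay, and the two do not commute. The recent framework of Barioni, Montanari and Motter [8] covers heterogeneous networks. It is exact when the two matrices can be triangularized simultaneously, and approximate otherwise. For a connected undirected network, that condition forces equal degrees. Rigorous results on Barabási–Albert networks were obtained by Maia et al. [9] for a different coupling, in which both terms are delayed. Their admissible coupling strength shrinks like $N^{-1/2}$ with the network size $N$, and for periodic orbits it also vanishes as the delay grows.

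Other aspects of the problem are known from simpler settings. In phase models, a lag combined with unequal degrees produces phase offsets governed by the pseudoinverse of the Laplacian [10, 11]. Periodic solutions of delay equations reappear at longer delays, where their branches overlap [12, 13]. Their stability at long delay is described by a limiting spectrum [14].

Here we prove the integer rule for the full nonlinear equations, with a sharp coupling bound that is uniform in both the network size and the delay. The main step is to confine the relevant eigenvalues to a parabola that does not depend on the degrees of the hubs. We then replace the half-period rule by a correct one, and we determine which of the two rules survives on large networks.

## Results

We study the continuous-time form of the model in [1],

$$\dot x_i(t)=F(x_i(t))+D\sum_{j=1}^N A_{ij}B\,[x_j(t-\tau)-x_i(t)],\qquad x_i\in\mathbb R^n. \tag{1}$$

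The network is connected and undirected, with $N\ge2$ and adjacency matrix $A$. Multiple links are allowed, and a loop adds $2$ to $A_{ii}$. We write $k=(k_i)$ for the degrees, $\bar k$ for their mean, $K=\operatorname{diag}(k_i)$ and $L=K-A$. The class $\mathcal G_m$ consists of the networks whose links can be oriented so that at most $m$ leave each node. It contains every network grown by adding nodes with at most $m$ links each. The networks in [1] have $m=2$.

The field $F$ is smooth and has a $T$-periodic orbit $\gamma$ whose Floquet multiplier $1$ is simple and whose other multipliers lie inside the unit circle. Put $J(t)=F'(\gamma(t))$. The phase response curve $Z$ is the periodic solution of $\dot Z=-J^{\mathsf T}Z$ with $Z\cdot\dot\gamma=1$. Angular brackets denote averages over a period. As in [1], $\sigma^2$ is the time average of the variance, across neurons, of the voltage (the first component of $x_i$). An orbit is called *stable* if it is locally exponentially orbitally stable.

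Let $\Phi(s)$ be the monodromy matrix of $\dot\xi=(J(t)-sB)\xi$ for $s\in\mathbb C$. The undelayed master stability function $\Lambda(s)$ is $T^{-1}$ times the logarithm of its spectral radius. Near $s=0$,

$$\Lambda(s)=\operatorname{Re}\left(-cs-c_2s^2+O(s^3)\right),\qquad c=\langle Z\cdot B\dot\gamma\rangle,\quad c_2\in\mathbb R. \tag{2}$$

We make two assumptions.

- **(H1)** $c>0$, so that weak undelayed coupling with $D>0$ is synchronizing.
- **(H2)** $B=\operatorname{diag}(B_1,0)$, the eigenvalues of $B_1$ have positive real parts, and the system $\dot\xi_2=J_{22}(t)\xi_2$ for the uncoupled variables, if there are any, is exponentially stable.

Assumption (H2) holds for Hodgkin–Huxley and Morris–Lecar neurons with *voltage coupling*, $B=\operatorname{diag}(1,0,\dots,0)$, because $J_{22}$ is then diagonal with negative entries.

We begin with attractive coupling. At a resonant delay $\tau=qT$, with $q=0,1,2,\dots$, the synchronous orbit $x_1=\dots=x_N=\gamma$ solves (1). Define

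$$g_*=\inf\left\{\frac{(\operatorname{Im}s)^2}{4\operatorname{Re}s}\;:\;\operatorname{Re}s>0,\ \Lambda(s)\ge0\right\}\in[0,\infty]. \tag{3}$$

This number depends only on the single neuron and on $B$.

**Theorem 1.**

(a) *If $0<Dm<g_*$, the synchronous orbit is stable on every network in $\mathcal G_m$ at every resonant delay. This remains true for link-dependent delays $\tau_{ij}=q_{ij}T$ with arbitrary integers $q_{ij}\ge0$.*

(b) *Let $g>g_*$. For every sufficiently large $m$ there is a network in $\mathcal G_m$ on which, with $D=g/m$, the synchronous orbit is unstable for all sufficiently large $q$.*

(c) *$g_*>0$ if and only if $\Lambda(s)<0$ for all real $s>0$.*

The condition in (c) says that synchrony of two neurons without delay is linearly stable at every positive coupling strength. This test on a pair therefore gives one interval of $D$ that works for all resonances and for all sizes of scale-free network. A direct application of Gershgorin's theorem would instead involve $Dk_{\max}$, which grows like $N^{1/2}$.

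Next we describe the minima of $\sigma$. Let $L^+$ be the pseudoinverse of $L$, and let $\mu_2$ be its smallest positive eigenvalue, meaning that of $L$.

**Theorem 2.** *Under the hypotheses of Theorem 1(a), let $\tau=qT+\delta$ with $q\ge1$. For small $|\delta|$ the synchronous orbit continues to a stable periodic orbit with*

$$\sigma=\frac{\langle\dot\gamma_1^2\rangle^{1/2}\,H}{1+cD\bar k\,qT}\,|\delta|+o(\delta),\qquad H=\frac{|L^+k|}{\sqrt N}. \tag{4}$$

*If the links can be oriented so that exactly $m$ leave each node, then $H^2\le m/\mu_2$.*

The vector $L^+k$ is familiar from phase models [10, 11], but (4) holds at finite coupling without phase reduction. On an irregular network each minimum is V-shaped, and successive minima are flatter. The slope remains bounded as $N$ grows if $\mu_2$ stays away from zero; see [15] for the expansion properties of preferential attachment networks.

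For repulsive coupling, the relevant object is the interaction function

$$\Gamma(\theta)=\big\langle Z(t)\cdot B[\gamma(t-\theta)-\gamma(t)]\big\rangle .$$

It is $T$-periodic, with $\Gamma(0)=0$ and $\Gamma'(0)=-c$. It must therefore pass from negative to positive values somewhere in $(0,T)$.

**Theorem 3.** *Fix a network.*

(a) *Let $\theta_*$ be a simple zero of $\Gamma$, and let $\delta(\tau)$ be the distance from $\tau$ to $\theta_*+T\mathbb Z$. There are $D_0,\eta,C>0$, independent of $\tau$, with the following property. If $|D|<D_0$, $D\Gamma'(\theta_*)<0$ and $\delta(\tau)\le\eta(1+|D|\tau)$, then (1) has a stable periodic orbit with*

$$\sigma\le C\left(|D|+\frac{\delta(\tau)}{1+|D|\tau}\right). \tag{5}$$

(b) *If the degrees are not all equal, there are $\varepsilon_0,C>0$ with the following property. Suppose that $D\ne0$ and that some solution satisfies $\max_i|x_i(t)-\gamma(\psi(t))|\le\varepsilon\le\varepsilon_0$ for all $t\ge0$, with $\psi$ continuous. Then*

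$$|\Gamma(\tau)|\le C\big(\varepsilon+|D|(1+\tau)\big).$$

Weak repulsive coupling thus gives stable near-synchrony at all the delays $\theta_*+qT$ with $\Gamma(\theta_*)=0$ and $\Gamma'(\theta_*)>0$. By (b), on an irregular network the half-period rule can hold in the weak coupling limit only if $\Gamma(T/2)=0$. The Appendix shows that $\theta_*$ can lie anywhere in $(0,T)$. Part (a) also shows that the windows widen with the delay, and that they cover every $\tau\ge T/(2\eta|D|)$.

We turn finally to system size. We use the Barabási–Albert network in the precise form of Bollobás and Riordan [16], with $m\ge2$. Each node sends exactly $m$ links to itself or to older nodes, and the network is connected with high probability (that is, with probability tending to one as $N\to\infty$).

**Theorem 4.**

(a) *Suppose that $\Lambda(s)<0$ for all $s>0$. On every connected realization, of any size, synchrony is stable at all resonances if $0<D<g_*/m$. If $c_2>0$ and $D>c/(2c_2m)$, it is unstable for all large $q$.*

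(b) *Suppose that $\Lambda(s_0)>0$ for some $s_0>0$. For each sufficiently small fixed $D>0$, with high probability synchrony is unstable for all large $q$.*

(c) *Fix $D<0$, voltage coupling, and a compact convex set $U\subset\mathbb R^n$. With high probability, for every $\tau\ge0$, the initial histories whose solutions remain in $U^N$ form a set with empty interior. In particular, the interior of $U^N$ contains no stable orbit.*

(d) *Fix $D\neq0$ of either sign in the Rulkov network of [1]. With high probability, for every delay, Lebesgue almost every orbit is unbounded.*

For the oscillator solved in the Appendix, $g_*=c/(4c_2)$. In that case, part (a) locates the threshold of every connected Barabási–Albert network within a factor of two.

## Discussion

The two rules of [1] turn out to have different standing. The integer rule is exact, and for continuous-time neurons that pass the two-neuron test it holds at every network size. The reason is that a hub of degree $k_i$ receives an instantaneous damping of order $Dk_i$, while its delayed feedback through a sparse network is only of order $D\sqrt{mk_i}$. The parabola in (3) expresses this balance.

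The half-period rule requires the additional identity $\Gamma(T/2)=0$, and even the corrected rule cannot hold at fixed coupling for all sizes. Repulsive coupling turns the damping of a hub into amplification. In a map, very strong damping overshoots, so both signs eventually fail. These statements concern large $N$ and do not conflict with the simulations at the sizes used in [1].

Our stability results are local. We have not shown that the basins of attraction or the widths of the windows are uniform in $N$, and other attractors may coexist with the orbits found here. Theorems 1–3 concern smooth limit cycles and do not cover chaotic bursting. We have also not evaluated $\Lambda$ or $\Gamma$ for the Hodgkin–Huxley and Morris–Lecar parameters of [1]. Doing so requires computations on a single neuron only.

## Methods

We use the Floquet theory of delay equations [17, Chapters 8 and 10]. A number $\rho\neq0$ is a multiplier of a $T$-periodic orbit $x$ if the variational equation has a nonzero solution with $\xi(t+T)=\rho\xi(t)$. The orbit is stable if $1$ is algebraically simple and all other multipliers satisfy $|\rho|<1$. This property persists under small changes of the orbit and the delay. The orbit is unstable if some $|\rho|>1$. The multiplier $1$ is simple if all periodic solutions are multiples of $\dot x$ and no solution has the form $t\dot x+p$ with $p$ periodic.

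### Two lemmas

The orientation argument in the first lemma adapts Hayes's bound on the adjacency spectral radius [18].

**Lemma 1.** *Let the network belong to $\mathcal G_m$, and let $|z_{ij}|\le1$. Every eigenvalue $x+\mathrm iy$ of $K-(A_{ij}z_{ij})$ satisfies $x\ge0$ and $y^2\le4mx$. Moreover, $\|A\|\le2\sqrt{mk_{\max}}$.*

*Proof.* For a unit vector $v$, sum over the oriented links to define

$$a=\sum_{i\to j}|v_i|^2\le m,\qquad b=\sum_{i\to j}|v_j|^2\le k_{\max}.$$

Then $v^*Kv=a+b$, and the Cauchy–Schwarz inequality gives $\sum_{i,j}A_{ij}|v_i||v_j|\le2\sqrt{ab}$. This proves the norm bound. If $v$ is an eigenvector, it also gives $|x+\mathrm iy-a-b|\le2\sqrt{ab}$. Hence $x\ge0$ and

$$y^2\le4ab-(x-a-b)^2=4ax-(x+a-b)^2\le4mx.\qquad\square$$

For $\tau_{ij}=q_{ij}T$, a Floquet solution about the synchronous orbit satisfies $\xi_j(t-\tau_{ij})=\rho^{-q_{ij}}\xi_j(t)$. This substitution is standard in delayed feedback control [19]. It turns the variational equation into

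$$\dot\xi=(I\otimes J-S\otimes B)\xi,\qquad S=D\big(K-(A_{ij}\rho^{-q_{ij}})\big). \tag{6}$$

Triangularizing $S$ for each fixed $\rho$ shows that $\rho$ is a multiplier if and only if it is an eigenvalue of $\Phi(s)$ for some eigenvalue $s$ of $S$.

The second lemma is a version of the long-delay instability criterion of [14]. We prove it in order to avoid nondegeneracy assumptions.

**Lemma 2.** *Suppose that, for some $|z|\le1$, the matrix $D(K-zA)$ has an eigenvalue $s$ with $\Lambda(s)>0$. Then synchrony is unstable at $\tau=qT$ for all large $q$.*

*Proof.* By continuity we may assume $|z|<1$. Let $\Delta(\rho,z)$ be the characteristic polynomial of the monodromy matrix of (6) with $S=D(K-zA)$. Its coefficients are entire in $z$, and the multipliers are the nonzero solutions of $\Delta(\rho,\rho^{-q})=0$. If $\Delta(\cdot,0)$ has a root with $|\rho|>1$, Hurwitz's theorem proves the claim.

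Otherwise, divide out all factors $\rho-\rho_0$ that are independent of $z$. Then $\Delta(\rho,\cdot)\not\equiv0$ for every $\rho$. The largest root has modulus at most $1$ at $z=0$ and greater than $1$ at the given $z$. Thus $\Delta(\rho_1,z_1)=0$ for some $|\rho_1|=1$ and $|z_1|<1$. By Hurwitz's theorem, such a $z_1$ persists when $\rho_1$ moves slightly along the circle. Since $\Delta(\cdot,0)$ has finitely many roots, we can arrange that $z_1\ne0$.

Choose $q$-th roots of unity $\rho_q\to\rho_1$. The functions $u\mapsto\Delta(\rho_qe^{u/q},e^{-u})$ converge locally uniformly to $\Delta(\rho_1,e^{-u})$, which has an isolated zero at $u=-\log z_1$. For large $q$ they therefore have a zero with $\operatorname{Re}u>0$. Then $\rho_qe^{u/q}$ is a multiplier outside the unit circle. $\square$

### Proof of Theorem 1

**(a)** Let $\rho$ be a multiplier with $|\rho|\ge1$. By Lemma 1 and (3), every eigenvalue $s$ of $S$ in (6) satisfies either $s=0$ or $\Lambda(s)<0$. Thus $\rho$ is an eigenvalue of $\Phi(0)$, and so $\rho=1$. For $\rho=1$ we have $S=DL$, whose zero eigenvalue is simple. The periodic solutions are therefore the multiples of $(\dot\gamma,\dots,\dot\gamma)$.

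A solution $\xi_i=t\dot\gamma+p_i$ with periodic $p_i$ would satisfy

$$\dot p_i-Jp_i=-\dot\gamma-D\sum_jA_{ij}\tau_{ij}B\dot\gamma+D\sum_jA_{ij}B(p_j-p_i).$$

Sum over $i$, take the scalar product with $Z$, and average. The result is $0=-N-cD\sum_{i,j}A_{ij}\tau_{ij}$, which contradicts (H1).

**(c)** If $\Lambda(s)\ge0$ at some real $s>0$, then $g_*=0$. Conversely, suppose that $\Lambda<0$ on $(0,\infty)$ but $g_*=0$. There is then a sequence of points $s=x+\mathrm iy$ with $x>0$, $\Lambda(s)\ge0$ and $y^2/x\to0$. Along a subsequence, $x$ converges in $[0,\infty]$.

A finite positive limit contradicts the continuity of $\Lambda$. If $x\to0$, then (2) gives $\Lambda(s)=-cx(1+o(1))<0$.

If $x\to\infty$, then $y=o(x)$. By (H2), choose $P>0$ with $PB_1+B_1^{\mathsf T}P=2I$ and a periodic $Q(t)>0$ with $\dot Q+QJ_{22}+J_{22}^{\mathsf T}Q=-I$. Along $\dot\xi=(J-sB)\xi$,

$$\frac{d}{dt}\big(\xi_1^*P\xi_1+\xi_2^*Q\xi_2\big)\le-(2x-C|y|-C)|\xi_1|^2+C|\xi_1||\xi_2|-|\xi_2|^2 .$$

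This is eventually negative definite, so again $\Lambda(s)<0$, a contradiction. The same estimate shows that, under (H2) alone, $\Lambda(s)<0$ for large real $s$.

**(b)** Choose $s=x+\mathrm iy$ with $y^2<4gx$ and $\Lambda(s)\ge0$. We may assume $\Lambda(s)>0$. Indeed, if $\Phi(s)$ has an eigenvalue $\rho$ on the unit circle, the entire function $\det(\rho I-\Phi(\cdot))$ is not identically zero, by the last remark. Hurwitz's theorem then lets us move $\rho$ outside the circle by changing $s$ slightly.

Let $D=g/m$. For large $m$, choose an integer $d$ such that $h=Dd$ is close to $x+g$. At $h=x+g$ we have $|s-g-h|^2=4g^2+y^2<4gh$, so $0<|s-g-h|<2\sqrt{gh}$ for our choice. We can therefore write

$$s=g+h-a(\zeta_0+\zeta_0^{-1}),\qquad a=z\sqrt{gh},\quad 0<|z|<1,\quad|\zeta_0|=1.$$

By varying $\zeta_0$ near $1$, we also ensure that $\zeta_0\ne\pm1$ and $|a|\notin\{g,h\}$.

Build layers $j=0,\dots,M$ containing $m^{M-j+1}d^{\,j}$ nodes. Join consecutive layers by disjoint complete bipartite blocks, each with $m$ nodes in layer $j$ and $d$ nodes in layer $j+1$. Take one connected component. Every node has $m$ links to the previous layer and $d$ links to the next, whenever those layers exist. The network thus belongs to $\mathcal G_m$.

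Consider a vector equal to $(g/h)^{j/2}u_j$ on layer $j$, where $u_j=b_1\zeta^j+b_2\zeta^{-j}$. It satisfies the eigenvalue equation of $D(K-zA)$, with eigenvalue $g+h-a(\zeta+\zeta^{-1})$, provided that $au_{-1}=gu_0$ and $au_{M+1}=hu_M$. For $\zeta\ne\pm1$, these two conditions have a nonzero solution if

$$\zeta^{2M}=R(\zeta):=\frac{(a/\zeta-g)(a/\zeta-h)}{(a\zeta-g)(a\zeta-h)}.$$

The value $R(\zeta_0)$ is finite and nonzero. Set $\zeta=\zeta_Me^{u/(2M)}$, where $\zeta_M^{2M}=1$ and $\zeta_M\to\zeta_0$. The equation tends locally uniformly to $e^u=R(\zeta_0)$, so Hurwitz's theorem gives solutions $\zeta\to\zeta_0$ as $M\to\infty$. The corresponding eigenvalues tend to $s$, and Lemma 2 applies for large $M$. $\square$

### Proof of Theorem 2

Write $x_i(t)=X_i(\omega t)$, with $X$ of period $T$ and $\omega\tau=qT+\vartheta$. Equation (1) becomes

$$\omega\dot X_i=F(X_i)+D\sum_jA_{ij}B[X_j(t-\vartheta)-X_i]. \tag{7}$$

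The difference of the two sides is a $C^1$ map of $(X,\omega,\vartheta)$, from periodic $C^1$ functions to periodic continuous functions. Impose the phase condition $\sum_i\langle Z\cdot(X_i-\gamma)\rangle=0$.

At $(\gamma,1,0)$, the derivative with respect to $(X,\omega)$ splits along the eigenvectors of $L$. The transverse blocks are invertible because $\Lambda(D\mu)<0$ for $\mu>0$. The uniform block is invertible by the Fredholm alternative, since $\langle Z\cdot\dot\gamma\rangle=1$. The implicit function theorem therefore gives a $C^1$ branch in $\vartheta$, and it is stable for small $\vartheta$.

Its derivatives $Y=\partial_\vartheta X$ and $\nu=\partial_\vartheta\omega$ at $\vartheta=0$ satisfy

$$\dot Y_i+\nu\dot\gamma=JY_i-DB\sum_jL_{ij}Y_j-Dk_iB\dot\gamma .$$

Since $\ddot\gamma=J\dot\gamma$ and $LL^+k=k-\bar k\mathbf 1$, the solution is

$$Y_i=-(L^+k)_i\,\dot\gamma+Y_0,\qquad \dot Y_0-JY_0=-\nu\dot\gamma-D\bar kB\dot\gamma .$$

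Solvability for $Y_0$ gives $\nu=-cD\bar k$. Hence $\delta=(1+cD\bar kqT)\vartheta+o(\vartheta)$ and $\sigma=\langle\dot\gamma_1^2\rangle^{1/2}H|\vartheta|+o(\vartheta)$, which is (4).

If exactly $m$ links leave each node, then for every real vector $v$,

$$(k-2m\mathbf 1)\cdot v=\sum_{i\to j}(v_j-v_i)\le\sqrt{mN}\,(v\cdot Lv)^{1/2}.$$

Taking $v=L^+k$ gives

$$N^{-1}k\cdot L^+k\le m. \tag{8}$$

It follows that $H^2\le m/\mu_2$. $\square$

### Proof of Theorem 3

**(a) Existence.** We use Malkin's method [20]. In (7), put

$$X_i(t)=(\gamma+Du_i)(t+\phi_i),\qquad\omega=1+D\nu,\qquad\vartheta=\theta_*+\chi,$$

with $\sum_i\phi_i=0$ and $\langle Z\cdot u_i\rangle=0$. After the time in the $i$-th equation is shifted by $\phi_i$ and the equation is divided by $D$, we obtain a system that is $C^1$ in all variables, including at $D=0$. There it reads

$$\dot u_i-Ju_i=-\nu\dot\gamma+\sum_jA_{ij}B[\gamma(t-\vartheta-\phi_i+\phi_j)-\gamma(t)].$$

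It has a unique solution $u_i$ exactly when $\nu=\sum_jA_{ij}\Gamma(\vartheta+\phi_i-\phi_j)$. At $\chi=0$ these conditions hold with $\phi=0$ and $\nu=0$. Their derivative, $(\phi,\nu)\mapsto\Gamma'(\theta_*)L\phi-\nu\mathbf 1$, is invertible. The implicit function theorem gives solutions for all small $(D,\chi)$, with

$$\sigma=O(|D|+|\chi|),\qquad\nu=\bar k\,\Gamma'(\theta_*)\chi+o(\chi)+O(D).$$

Write $\tau=qT+\theta_*+\delta'$ with $|\delta'|=\delta(\tau)$. Our solution solves (1) if $\omega\tau=qT+\vartheta$, that is, if

$$\big(1+|D|\tau\bar k|\Gamma'(\theta_*)|\big)\chi-\delta'+|D|\tau\,\big(o(\chi)+O(D)\big)=0 .$$

For large $C_1$ and small $D_0,\eta$, the left side has opposite signs at $\chi=\pm C_1\big(|D|+\delta(\tau)/(1+|D|\tau)\big)$. The intermediate value theorem gives an orbit satisfying (5).

**Reduction of the spectrum.** In rescaled time, let $e^{\lambda t}p(t)$ be a Floquet solution, with $p$ periodic, $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\pi/T$. Then $\mathcal M(z)p=\lambda p$, where $z=e^{-\lambda\omega\tau}$ lies in the closed unit disc and

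$$(\mathcal M(z)p)_i=-\dot p_i+\omega^{-1}\Big(F'(X_i)p_i+D\sum_jA_{ij}B[zp_j(t-\vartheta)-p_i]\Big).$$

We regard $z$ as an independent variable. The operator $\mathcal M(z)$ then does not involve $\tau$, and so all the estimates below are uniform in the delay.

On periodic $L^2$ functions, $\mathcal M(z)$ is a bounded $O(D)$ perturbation of $-d/dt+\operatorname{diag}J(t+\phi_i)$, uniformly for $|z|\le2$. In the half-strip under consideration, this unperturbed operator has only the eigenvalue $0$, which is semisimple with multiplicity $N$. Its right and left eigenvectors are $\dot\gamma(t+\phi_i)$ and $Z(t+\phi_i)$, supported at node $i$. Also, $\operatorname{Re}\lambda$ is uniformly bounded above, because $d/dt$ is skew-adjoint.

By spectral perturbation theory [21], for small $(D,\chi)$ the number $\lambda$ is an eigenvalue of the restriction of $\mathcal M(z)$ to an $N$-dimensional spectral subspace. The matrix of this restriction is holomorphic in $z$ and real for real $z$. Up to $O(D^2)$, it is the compression of the perturbation to the above eigenvectors.

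The part of the compression containing $z$ has entries $-zD\omega^{-1}A_{ij}\Gamma'(\vartheta+\phi_i-\phi_j)$. The remaining part is diagonal and independent of $z$. It is determined to leading order by the identity $\mathcal M(1)\dot X=0$, since $\dot X$ has coordinates $\mathbf 1+O(D)$. The matrix is therefore

$$-|D\Gamma'(\theta_*)|\,W(z),\qquad W(z)=K-zA+o(1),$$

uniformly for $|z|\le2$ as $(D,\chi)\to0$.

**Location of the eigenvalues.** For $|z|\le1$, Lemma 1 shows that the nonzero eigenvalues of $K-zA$ have positive real parts. If $(K-zA)v=0$, start at a component of maximal modulus and use connectedness. This gives $v_i=zv_j$ across every link. Hence either $z=1$, or $z=-1$ and the network is bipartite. In both cases the zero eigenvalue is simple. In the bipartite case, changing signs on one vertex class conjugates $\mathcal M(z)$ to $\mathcal M(-z)$. By compactness, it suffices to study the eigenvalue $r$ of $W(z)$ near $0$, for $z$ near $1$.

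Put $w=1-z$. Since $r$ vanishes exactly at $z=1$, we have $r=w\,a(w)$. The corresponding eigenvalue of $K-zA$ is $r_0=w\,a_0(w)$, with $a_0(0)=\bar k$. Both $a$ and $a_0$ are holomorphic and real on the real axis, and $a-a_0\to0$ on a fixed disc. Cauchy's estimate gives $|\operatorname{Im}(a-a_0)|\le o(1)|\operatorname{Im}w|$ on a smaller disc. For $|z|\le1$ we have $|w|^2\le2\operatorname{Re}w$, and so

$$|\operatorname{Re}(r-r_0)|\le o(1)\big(\operatorname{Re}w+(\operatorname{Im}w)^2\big)\le o(1)\operatorname{Re}w .$$

A unit eigenvector $v$ for $r_0$ satisfies

$$\operatorname{Re}r_0=v^*Kv-(\operatorname{Re}z)\,v^*Av\ge(\operatorname{Re}w)\,v^*Kv\ge\operatorname{Re}w .$$

Thus $\operatorname{Re}r>0$ unless $w=0$, where $r=0$. It follows that $\operatorname{Re}\lambda\ge0$ forces $\lambda=0$ and hence $z=1$, and that the kernel of $\mathcal M(1)$ is spanned by $\dot X$.

Finally, a solution $t\dot X+p$ would satisfy $\mathcal M(1)p=\dot X+\omega\tau\mathcal M'(1)\dot X$. Pairing this with the left null vector gives

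$$0=1+\omega\tau|D\Gamma'(\theta_*)|\,a(0).$$

This is impossible, since $a(0)=\bar k+o(1)>0$. The orbit is therefore stable.

**(b)** Let $\Theta$ be the smooth asymptotic phase near $\gamma$, so that $\nabla\Theta\cdot F=1$ and $\nabla\Theta(\gamma)=Z$. Choose continuous lifts $\psi_i=\Theta(x_i)$ with $\psi_i-\psi_1=O(\varepsilon)$. Then $x_i=\gamma(\psi_1)+O(\varepsilon)$ and $\dot\psi_i=1+O(D)$. For $t\ge2\tau$ this gives $\psi_1(t-\tau)=\psi_1(t)-\tau+O(|D|\tau)$, and hence

$$\frac{\dot\psi_i-1}{D}=k_i\,Z(\psi_1)\cdot B[\gamma(\psi_1-\tau)-\gamma(\psi_1)]+O(\varepsilon+|D|\tau).$$

Since $\dot\psi_1=1+O(D)$, long-time averages of the factor multiplying $k_i$ equal $\Gamma(\tau)+O(D)$. Subtract the equations of two nodes with different degrees and average. The left side averages to zero because $\psi_i-\psi_j$ is bounded, and the claim follows. $\square$

### Proof of Theorem 4

**(a)** Stability follows from Theorem 1. For instability, put $b=N^{-1}k\cdot L^+k$, so that $b\le m$ by (8). Second-order perturbation of the zero eigenvalue of $L+wA$ gives

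$$r_0=\bar kw-bw^2+O(w^3).$$

Take $w=1-e^{\mathrm i\varphi}$ and use $\bar k=2m$. By (2),

$$\Lambda(Dr_0)=\big[4c_2D^2m^2-cD(m+b)\big]\varphi^2+O(\varphi^3).$$

This is positive for small $\varphi\ne0$ if $D>c/(2c_2m)$, and Lemma 2 applies.

**(b)** The function $\Lambda$ is positive on an interval around $s_0$. For small $D$ there is thus an integer $d\ge m$ with $\Lambda(Dd)>0$. The fraction of nodes of degree $d$ converges in probability to $2m(m+1)/(d(d+1)(d+2))>0$ [22]. Lemma 2 therefore applies with $z=0$.

**(c)** Let $k_{(1)}$ and $k_{(2)}$ be the two largest degrees. Flaxman, Frieze and Fenner [23] proved that, with high probability,

$$k_{(1)}\le\sqrt N\log N,\qquad k_{(1)}-k_{(2)}\ge\sqrt N/\log N.$$

Let $C_F$ be a Lipschitz constant of $F$ on $U$, and put $E=C_F+|D|\,\|A\|$. Lemma 1 gives $E=O(N^{1/4}\sqrt{\log N})$. Hence, with high probability,

$$|D|(k_{(1)}-k_{(2)})\ge2\sqrt2E+1. \tag{9}$$

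Let $y$ be the difference of two solutions that remain in $U^N$. Let $a$ be the modulus of its voltage component at the largest hub, and let $b$ be the norm of all its other components. Define

$$\mathcal E(t)=a^2-b^2-|D|\,\|A\|\int_{t-\tau}^t|y(t')|^2dt' .$$

Using $D<0$, the inequality $2|y(t)||y(t-\tau)|\le|y(t)|^2+|y(t-\tau)|^2$, and (9), we obtain

$$\dot{\mathcal E}\ge2(|D|k_{(1)}-E)a^2-2(|D|k_{(2)}+E)b^2\ge2(|D|k_{(2)}+E)\,\mathcal E .$$

Since $\mathcal E$ is bounded, we must have $\mathcal E(0)\le0$. However, any history has arbitrarily small perturbations with $\mathcal E(0)>0$: change only the hub's voltage, on a short interval ending at $0$. The set in question therefore has empty interior.

**(d)** The Rulkov network is (1) with $\dot x_i(t)$ replaced by $x_i(t+1)$, with integer $t$ and $\tau$, voltage coupling, and

$$F(V,Y)=\big(\alpha/(1+V^2)+Y,\;Y-\beta_0V-\gamma_0\big).$$

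This map is globally Lipschitz, so (9) again holds with high probability. Define $y,a,b$ as in (c). Suppose that $b_t\le a_t$ and $|y_{t-j}|\le\sqrt2\,a_t$ for $0\le j\le\tau$. Then

$$a_{t+1}\ge(|D|k_{(1)}-\sqrt2E)\,a_t,\qquad b_{t+1}\le(|D|k_{(2)}+\sqrt2E)\,a_t .$$

By (9), the same assumptions hold at time $t+1$, and $a_{t+1}\ge(1+\sqrt2E)a_t$. They hold initially for two histories that differ only in the present voltage of the hub. Each line in that coordinate direction therefore contains at most one history with a bounded orbit. These histories form a Borel set, which has measure zero by Fubini's theorem. $\square$

### Appendix: An exactly solvable oscillator

Take the Stuart–Landau oscillator $\dot u=(1+\mathrm i)u-|u|^2u$, with $\gamma=e^{\mathrm it}$ and $T=2\pi$. Let $B$ be multiplication by $1+\mathrm i\beta$, with $\beta\ne0$. In the rotating frame,

$$J-sB=\begin{pmatrix}-2-s&\beta s\\-\beta s&-s\end{pmatrix},$$

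whose eigenvalues are $-1-s\pm\sqrt{1-\beta^2s^2}$. Thus $c=1$ and $c_2=\beta^2/2$, and (H1) and (H2) hold. For $s=x+\mathrm iy$,

$$\Big(\operatorname{Re}\sqrt{1-\beta^2s^2}\Big)^2=\tfrac12\big(|1-\beta^2s^2|+\operatorname{Re}(1-\beta^2s^2)\big)\le1+\beta^2y^2 .$$

Hence $\Lambda(s)\le-x+\beta^2y^2/2$, which gives $g_*\ge1/(2\beta^2)$. Along the parabola $y^2=4gx$, Eq. (2) gives $\Lambda=(2g\beta^2-1)x+o(x)$ as $x\to0$. Therefore

$$g_*=\frac1{2\beta^2}.$$

On every connected Barabási–Albert network, all resonances are stable for $0<D<1/(2\beta^2m)$, and all sufficiently high ones are unstable for $D>1/(\beta^2m)$.

The interaction function is

$$\Gamma(\theta)=\operatorname{Im}\big[(1+\mathrm i\beta)(e^{-\mathrm i\theta}-1)\big]=-\sin\theta-\beta(1-\cos\theta).$$

Its only zero in $(0,2\pi)$ is $\theta_*=\pi+2\arctan\beta$, where $\Gamma'=1$. At half the period, $\Gamma(\pi)=-2\beta\neq0$.

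Voltage coupling gives the same displacement when the oscillator has shear. For $\dot u=(1+\mathrm i+\mathrm i\kappa)u-(1+\mathrm i\kappa)|u|^2u$, the asymptotic phase is $\arg u-\kappa\log|u|$. Coupling through $\operatorname{Re}u$ then yields

$$\Gamma(\theta)=-\tfrac12\big[\sin\theta-\kappa(1-\cos\theta)\big],\qquad\theta_*=\pi-2\arctan\kappa,\qquad\Gamma'(\theta_*)=\tfrac12 .$$

As $\kappa$ varies, the repulsive window moves through the whole period.
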